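\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\oa}{{\bar 0}}\newcommand{\ba}{\mathbf a}
\newcommand{\DD}{\mathsf D}\newcommand{\EE}{\mathsf E}\newcommand{\FF}{\mathsf F}
\newcommand{\II}{\mathsf I}\newcommand{\SSS}{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\GE}{GExt}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Gd}{Gd}\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\id}{id}
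\DeclareMathOperator{\cd}{codim}\DeclareMathOperator{\GK}{GKdim}\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lev}{lev}\DeclareMathOperator{\soc}{soc}
\newcommand{\IC}{\mathrm{IC}}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\title{An Auslander--Bridger formula for super category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact Gorenstein dimension of every block of parabolic category $\cO$ for a classical Lie superalgebra, in terms of Gelfand--Kirillov dimensions. For $\gl(m|n)$ we prove an Auslander--Bridger formula, which gives the G-dimension of every simple module in terms of Brundan's Kazhdan--Lusztig polynomials. We also show that the first Gorenstein extension group between atypical simple $\gl(m|n)$-modules always vanishes.
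\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a classical Lie superalgebra, with parabolic subalgebra $\fp=\mathfrak l\oplus\fu^+$. Coulembier proved in \cite[Theorem~7.2.1]{Co} that the category $\cO(\fg,\fp)$ is $d$-Gorenstein for $d=2\dim\fu^+_{\oa}$, and that the G-dimension $\Gd M$ of a module is the projective dimension of its restriction to $\fg_{\oa}$. This leaves two {\bf questions}: what is the optimal $d$ for a given block, and what is the G-dimension of a simple module? The second is open in \cite{Co} already for $\gl(m|n)$, where the highest weight is shown to give a lower bound which can be strict.

In Part~I we answer the first question. Set $\cd M=\dim\fu^+_{\oa}-\GK M$, and for a block $\cB$ set
$$d_{\cB}=2\max\{\cd L\mid L\in\cB\text{ simple}\}.$$
We call a simple module in $\cB$ {\bf minimal} if it attains this maximum. Let $P(L)$ and $I(L)$ be the projective cover and injective hull of a simple module $L$.

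\begin{thmx}\label{A}
Let $\fg$ be any classical Lie superalgebra, $\cB$ any block of $\cO(\fg,\fp)$ and $0\ne M\in\cB$.
\begin{enumerate}[(i)]
\item For simple $L$, we have $\pd I(L)=\id P(L)=2\cd L$.
\item The least $j$ with $\Ext^j(M,P)\neq0$ for some projective $P$ is $2\cd M$. The $j$-th term in the minimal injective coresolution of a projective module has projective dimension at most $j$.
\item The block $\cB$ is $d$-Gorenstein if and only if $d\ge d_{\cB}$, and $d_{\cB}$ is its finitistic dimension. We have $\Gd M=d_{\cB}$ if and only if $M$ has a minimal simple submodule.
\end{enumerate}
\end{thmx}

In Part~II we answer the second question for $\gl(m|n)$. The minimal simple modules play the role of the residue field of a local ring in \cite{AB}. We therefore define
$$\depth M=\inf\{i\mid \Ext^i(F,M)\ne0\text{ for some minimal simple }F\in\cB\}.$$

\begin{thmx}\label{B}
Let $\cB$ be any block of $\cO(\gl(m|n),\fb)$. Every simple module $L\in\cB$ satisfies
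$$\Gd L+\depth L\;=\;d_{\cB}.$$
\end{thmx}

Extensions between simple modules are given by Brundan's Kazhdan--Lusztig polynomials, so this determines all $\Gd L$, see Corollary~\ref{explicit}. One step of the proof also settles the problem studied in \cite[\S8.3]{Co}.

\begin{thmx}\label{C}
For atypical simple $L,L'\in\cO(\gl(m|n),\fb)$, we have $\GE^1(L',L)=0$. More generally, for all $i\ge1$, the Avramov--Martsinkovsky sequence yields a short exact sequence
$$0\to\Ext^i(L',L)\to\widehat{\Ext}{}^i(L',L)\to\GE^{i+1}(L',L)\to0.$$
\end{thmx}

The closest earlier results are as follows. The abstract part of \cite{Co} was extended to faithful Frobenius functors in \cite{CR}, the transfer of Auslander conditions is studied in \cite{Zh}, and the description of Serre functors was extended in \cite{CM2}. For Lie algebras, Theorem~\ref{A} is essentially contained in \cite{Ma1,Ma2,CoM,KMM}. Projective dimensions of injective modules and finitistic dimensions were obtained for $\gl(m|n)$ in \cite{CS}, and in further cases, including $\mathfrak{pe}(n)$ and $\mathfrak{osp}(2|2n)$, in \cite{CM1}. For Lie algebras, Theorem~\ref{B} is Koszul dual to Irving's description \cite{Ir} of socles of parabolic Verma modules, and in a regular block it is the formula $\pd L(w\cdot0)=2\ell(w_0)-\ell(w)$ of \cite{Ma1}. That deduction uses the top degree of a projective resolution, which does not exist in atypical blocks. In \cite{Co}, the vanishing in Theorem~\ref{C} is proved for highest weights in different Weyl group orbits, for finite dimensional modules of $\gl(m|1)$, for the trivial module, and for $\gl(2|1)$.

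Sections~\ref{S1} and~\ref{S2} contain the proof of Theorem~\ref{A}. In Section~\ref{S3} we collect tools for $\gl(m|n)$. In Section~\ref{S4} we show that a non-zero extension between simple modules stays non-zero when the atypical entries of a weight are moved far apart. This gives Theorem~\ref{C} and a faithfulness theorem in the spirit of Soergel \cite{So}. In Section~\ref{S5} we combine the latter with a degree bound in the Hecke category to prove Theorem~\ref{B}.

\part{Classical Lie superalgebras}

\section{Preliminaries}\label{S1}

\subsection{Category $\cO$}
We work over $\mathbb C$. We write $\cO$ for the parabolic category of \cite[\S7.1]{Co} and $\cO^{\oa}$ for the corresponding category for $\fg_{\oa}$. The functors $\Res$, $\Ind$ and $\Coind$ between them are exact and preserve projective and injective modules. The last two agree up to a twist by a one-dimensional $\fg_{\oa}$-module. By \cite[\S3.5, \S5.2]{Co}, we have
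\begin{equation}\label{Gd}
\Gd M=\max\{j\mid\Ext^j(M,P)\ne0\text{ for some projective }P\},
\end{equation}
and a block is $d$-Gorenstein if and only if $\id P(L)\le d$ and $\pd I(L)\le d$ for all its simple modules $L$. In derived categories we write $\Hom^i(X,Y)=\Hom(X,Y[i])$.

\subsection{Codimension}
We put $\cd0=\infty$. The codimension of a module is the minimum of those of its composition factors. It is unchanged by $\Res$ and by tensoring with a non-zero finite dimensional module.

The algebra $U=U(\fg_{\oa})$ is Auslander regular and Cohen--Macaulay, see \cite{Bj}. For $M\in\cO^{\oa}$, put $\EE^a(M)=\Ext_U^{a+\dim\fp_{\oa}}(M,U)$, made into a left module by the principal anti-automorphism. The two properties then read
\begin{equation}\label{CM}
\EE^a(M)=0\ \text{ for }a<\cd M,\qquad \cd\EE^a(M)\ge a,\qquad \cd \EE^{\cd M}(M)=\cd M .
\end{equation}

\section{The Gorenstein dimension of a block}\label{S2}

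\subsection{Extensions with projective modules}

\begin{prop}\label{grade}
Let $0\neq M\in\cO$.
\begin{enumerate}[(i)]
\item If $L$ is simple and $\Ext^j(M,P(L))\ne0$, then $2\cd M\le j\le2\cd L$.
\item There is a simple $L$ with $\cd L=\cd M$ and $\Ext^{2\cd M}(M,P(L))\neq0$.
\end{enumerate}
The same holds with $\Ext^j(I(L),M)$ in place of $\Ext^j(M,P(L))$.
\end{prop}

\begin{proof}
First let $\fg=\fg_{\oa}$. We use the familiar relation between homological duality and Ringel duality, compare \cite{GY}. Let $V$ be a finite dimensional $\fp$-module, semisimple over $\mathfrak l$. Then $\EE^a(U\otimes_{U(\fp)}V)$ vanishes for $a\ne0$, and for $a=0$ it is induced from a one-dimensional twist of $V^*$. Projective modules are summands of such induced modules, so all $\EE^a$ take values in $\cO$. By biduality, $\EE^0$ is an exact contravariant involution on the category of modules with a parabolic Verma flag. In particular it exchanges projective and tilting modules. Blocks have finite global dimension, so $\EE^0$ extends to an involution $\DD$ of $\cD^b(\cO)$ with $H^a(\DD M)=\EE^a(M)$.

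Let $\vee$ be the simple-preserving duality, which fixes tilting modules. For $T$ tilting, $\Ext^j(M,T)=\Hom(\DD T,\EE^j(M))$, and therefore
\begin{equation}\label{tilt}
\Ext^j(M,T)=0=\Ext^j(T,M)\qquad\text{for }j<\cd M.
\end{equation}
Applying $\DD$, $\vee$ and $\DD$ in turn, we find
$$\dim\Ext^j(M,P(L))=[H^j(\DD((\DD M)^\vee)):L].$$
There is a spectral sequence with terms $E^{a,b}=\EE^b(\EE^a(M)^\vee)$ converging to $H^{a+b}(\DD((\DD M)^\vee))$. Put $c=\cd M$. By \eqref{CM}, $E^{a,b}$ vanishes unless $c\le a\le b$, and it has codimension at least $b$. This proves (i). The only term of total degree at most $2c$ is $E^{c,c}$, which has codimension $c$. All other terms have larger codimension. This proves (ii). The dual statements follow by applying $\vee$.

Now let $\fg$ be arbitrary. The module $P(L)$ is a summand of $\Ind P(L_0)$ if and only if $[\Res L:L_0]\neq0$. Choose such an $L_0$ with $\cd L_0=\cd L$. As $\Ind$ is a twist of $\Coind$, (i) follows by adjunction from the even case. Next, choose $L_0$ as in (ii) for $\Res M$. Then $\Ext^{2\cd M}(M,P(L))\ne0$ for some summand $P(L)$ of $\Coind P(L_0)$. A twist of $L_0$ occurs in $\Res L$, so $\cd L\le\cd M$, and equality follows from (i). The dual statements follow by exchanging $\Ind$ and $\Coind$.
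\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Put $c=\cd L$. Proposition~\ref{grade}(i) gives $\id P(L)\le2c$ and $\pd I(L)\le 2c$. Choose $L'$ with $\cd L'=c$ and $\Ext^{2c}(L,P(L'))\ne0$. Since $\id P(L')\le2c$, this group is a quotient of $\Ext^{2c}(I(L),P(L'))$. So $\pd I(L)=2c$, and dually $\id P(L)=2c$.

The first claim in (ii) is immediate. If $I(L)$ occurs in degree $j$ of the minimal coresolution of $P$, then $\Ext^j(L,P)\ne0$, so $j\ge2\cd L=\pd I(L)$.

The first claims in (iii) follow from (i), as $\Gd$ and $\pd$ agree on modules of finite projective dimension. For $P\in\cB$ projective, the functor $\Ext^{d_{\cB}}(-,P)$ turns monomorphisms into epimorphisms. Apply this to the inclusion of a minimal simple submodule in $M$ if there is one, and to the injective hull of $M$ otherwise. The last claim then follows from \eqref{Gd}.\qed

\part{The general linear superalgebra}

From now on $\fg=\gl(m|n)=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and $\fp=\fb$ is the distinguished Borel subalgebra. We fix parities as in \cite[\S8.1]{Co}.

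\section{Category $\cO$ for $\gl(m|n)$}\label{S3}

\subsection{Blocks}\label{blocks}
By \cite{CMW}, every block is equivalent to an outer tensor product of integral blocks of general linear superalgebras. By Theorem~\ref{A}, \eqref{Gd} and the K\"unneth formula, all three terms in Theorem~\ref{B} are categorical invariants and are additive in such products. We therefore fix an integral block $\cB$, and put $h=d_{\cB}/2$.

We write $L(\lambda),\Delta(\lambda),\nabla(\lambda)$ for the simple, Verma and dual Verma modules, with a subscript $0$ for $\fg_0$. Thus $\Delta(\lambda)=\Ind^+\Delta_0(\lambda)$, where $\Ind^+$ is induction from $\fg_0\oplus\fg_1$. We identify a weight $\lambda$ with the pair of words $u\in\mathbb Z^m$, $v\in\mathbb Z^n$ given by
$$u_r=\langle\lambda+\rho,\epsilon_r\rangle,\qquad v_r=\langle\lambda+\rho,\delta_{n+1-r}\rangle .$$
Let $c(\lambda)=(c_1\le\dots\le c_t)$ be the multiset intersection of the entries of $u$ and $v$. The remaining entries of $u$ and of $v$ form the {\bf core}. The core and the atypicality $t$ depend only on $\cB$. The weights in $\cB$ with $c(\lambda)=c$ form one orbit of $W=S_m\times S_n$. Its antidominant element $\lambda_c$ has both words weakly increasing.

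The block is a highest weight category for the Bruhat order \cite{BLW}. Here $\mu\preceq\lambda$ means that, in each of the two words and for all $s,i$, the number of entries larger than $i$ among the first $s$ entries is at most as large for $\mu$ as for $\lambda$. This implies $c(\mu)\le c(\lambda)$ entrywise.

Put $\lev\lambda=\lev L(\lambda)=\sum_r u_r$. The group $\Ext^i(\Delta(\mu),L(\lambda))=H^i(\fn^+,L(\lambda))_\mu$ is a subquotient of $\bigoplus_{p+q=i}\Lambda^p(\fn_{\oa}^+)^*\otimes S^q\fg_1^*\otimes L(\lambda)$. Hence
\begin{equation}\label{lev}
\Ext^i(\Delta(\mu),L(\lambda))\ne0\quad\Longrightarrow\quad\mu\preceq\lambda\ \text{ and }\ |i-\lev\lambda+\lev\mu|\le\ell(w_0)+mn .
\end{equation}

We have $\cd L(\lambda)=\cd L_0(\lambda)$. In a block of $\gl(m)$ where the entries have multiplicities $\alpha_1,\alpha_2,\dots$, the maximal codimension is $\sum_{i<j}\min(\alpha_i,\alpha_j)$, by the Robinson--Schensted correspondence, see also \cite[Theorem~19]{CoM}. This number does not decrease when a part is split. So the value $h$ is attained in every orbit for which $c_1,\dots,c_t$ are distinct and do not occur in the core.

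\subsection{Truncation and parity}\label{trunc}
Let $J=[\alpha,\beta]\subset\mathbb Z$ be an interval containing the core. The weights with all entries in $J$ label a finite highest weight category $\cB_J$. It is the quotient of the Serre subcategory where all entries are at most $\beta$, by the one where some entry is less than $\alpha$. Passing to $\cB_J$ does not change $\Hom^i(\Delta(\mu),X)$ or $\Hom^i(X,\nabla(\mu))$ for $\mu$ in $\cB_J$. For fixed $X,Y\in\cD^b(\cB)$ and $i$, it does not change $\Hom^i(X,Y)$ if $J$ is large, since only finitely many terms of a projective resolution are involved. By \cite[\S2--3]{BLW}, $\cB_J$ is equivalent to a block of parabolic category $\cO$ for a general linear Lie algebra.

By Kazhdan--Lusztig theory for the $\cB_J$, there is a $\mathbb Z/2$-valued function $\varepsilon$ on weights such that $\Ext^i(\Delta(\mu),L(\lambda))=0$ unless $i\equiv\varepsilon(\lambda)+\varepsilon(\mu)$. It changes under every simple reflection which moves the weight. We call $X\in\cD^b(\cB)$ {\bf $!$-even} if $\Hom^i(\Delta(\mu),X)=0$ for $i\not\equiv\varepsilon(\mu)$. We call it {\bf $*$-even} if the same holds for $\Hom^i(X,\nabla(\mu))$, and {\bf even} if it is both. We use the same terms for $\fg_0$. For example, $L(\lambda)[\varepsilon(\lambda)]$ is even.

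The standard d\'evissage in the categories $\cB_J$ gives
\begin{equation}\label{dev}
\dim\Hom^k(X,Y)\le\sum_\mu\sum_{i+j=k}\dim\Hom^i(X,\nabla(\mu))\cdot\dim\Hom^j(\Delta(\mu),Y).
\end{equation}
If $X$ is $*$-even and $Y$ is $!$-even, then this is an equality and both sides vanish for odd $k$. The following arguments are also standard, compare \cite{CPS}.

\begin{lemma}\label{parity}
(i) An even object is a direct sum of shifted simple modules.

(ii) For $\lambda,\mu$ in $\cB_J$, the map $\Ext^k_{\cB}(L(\lambda),L(\mu))\to\Ext^k_{\cB_J}(L(\lambda),L(\mu))$ is surjective.
\end{lemma}

\begin{proof}
(i) Let $\lambda$ be maximal such that $L(\lambda)$ occurs in the cohomology of the even object $X$. For some $k$, there are maps $\Delta(\lambda)[k]\to X\to\nabla(\lambda)[k]$ with non-zero composite. The cone of $\Delta(\lambda)[k]\to L(\lambda)[k]$ is $*$-even, so the first map factors through $L(\lambda)[k]$. Dually, so does the second. Hence $L(\lambda)[k]$ splits off, and we use induction.

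(ii) Let $j^*$ be the quotient functor and $j_*$ its derived right adjoint. For $Y$ even, the fibre of $Y\to j_*j^*Y$ is $!$-even. So the obstruction to lifting lies in a group which vanishes by \eqref{dev}.
\end{proof}

\subsection{The Hecke category}\label{hecke}
Let $G=GL_m\times GL_n$, with Borel subgroup $B$. Let $\cH$ be the $B$-equivariant bounded derived category of regular holonomic $D$-modules on $G/B$, with convolution $*$. Its simple objects are the $\IC_w$, $w\in W$, and its unit is $\IC_e$. It is rigid, and $\IC_{w^{-1}}$ is the left and right dual of $\IC_w$. The two standard extensions $J_!$ and $J_*$ from the open cell are mutually inverse. With $\ba$ denoting Lusztig's function \cite{Lu},
\begin{equation}\label{afun}
\IC_x*\IC_y\text{ is a sum of objects }\IC_z[i]\text{ with }\ba(z)\ge\max(\ba(x),\ba(y),|i|).
\end{equation}

The adjoint action of $G$ on $U(\fg)$ has inner derivative. So $\cH$ acts by convolution on the $B$-equivariant derived category of $\fg$-modules, see \cite[\S7]{BD}. By construction, the action commutes with $\Res$, $\Ind$, $\Ind^+$ and with tensoring by finite dimensional modules, and it preserves central characters. The bounded derived category of the integral part of $\cO$ is a stable full subcategory. This is standard for $\fg_0$, and follows for $\fg$ by adjunction.

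Localisation and translation to the walls give the following facts for $\fg_0$. If $\lambda$ is antidominant, then $\IC_w*L_0(\lambda)$ is zero or simple of codimension $\ba(w)$. Which of the two holds depends only on $w$ and the stabiliser of $\lambda$. All simple modules arise in this way. Finally, $J_!*L_0(w_0\cdot0)=\Delta_0(0)$ and $J_**L_0(w_0\cdot0)=\nabla_0(0)$.

\begin{lemma}\label{conv}
\begin{enumerate}[(i)]
\item The functor $\IC_y[\ell(y)]*-$ preserves even objects, for $\fg$ and for $\fg_0$.
\item For $L$ simple, $\IC_y*L$ is a sum of objects $F[i]$, with $F$ simple and $\cd F\ge\max(\ba(y),|i|)$.
\item Every $L(\lambda)$ is a summand of $\IC_w*L(\lambda_{c(\lambda)})$ for some $w$.
\item Put $\SSS=J_**J_**-$. For $M\in\cB$, we have $H^{-j}(\SSS M)\neq0$ if and only if $\Ext^j(M,P)\ne0$ for some projective $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simple reflection $s$, the object $\IC_s*\Delta(\mu)$ is zero if $s\cdot\mu=\mu$. Otherwise it is an extension of $\Delta(s\cdot\mu)$ and $\Delta(\mu)[\pm1]$. The same holds for dual Verma modules, so (i) follows by adjunction. In (ii), semisimplicity follows from (i) and Lemma~\ref{parity}. The inequality follows by applying \eqref{afun} to the composition factors of $\Res L$. For (iii), take $w$ with $\IC_w*L_0(\lambda_{c(\lambda)})=L_0(\lambda)$, consider the weight spaces of highest level, and use (ii).

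The equivalence $\SSS$ maps $\Delta_0(0)$ to $\nabla_0(0)$. By tensoring and inducing, it maps the projective $\fg$-modules onto the injective ones. Thus $\Ext^j(M,P)=\Hom(H^{-j}(\SSS M),\SSS P)$, which gives (iv).
\end{proof}

\section{Extensions of simple modules}\label{S4}

\subsection{Separating the atypical entries}
The proof of the next result is modelled on moving black strands past red ones in the algebras of \cite{We}.

\begin{prop}\label{separate}
Let $t\ge1$ and $0\ne f\in\Ext^i(L(\lambda'),L(\lambda))$. There is a constant $A$ such that, for all large $N$, there are a weight $\mu$ and $g\in\Ext^e(L(\lambda),L(\mu))$ with
$$g\circ f\ne0,\qquad|e-\lev\mu|\le A,\qquad|c_r(\mu)-rN|\le A\quad(1\le r\le t).$$
\end{prop}

\begin{proof}
{\em The Koszul dual.} To a weight $\nu=(u,v)$ in $\cB_J$, attach the tableau whose column $j\in J$ is the set
$$\{m+n+1-r\mid u_r=j\}\cup\{r\mid v_r\ne j\}\ \subset\ \{1,\dots,m+n\}.$$
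Its size $k_j$ depends only on the core. We call the column $\{1,\dots,n\}$ neutral. Consider parabolic category $\cO$ for $\gl(\sum_jk_j)$, with Levi subalgebra $\gl(k_\alpha)\oplus\dots\oplus\gl(k_\beta)$. Let $\cP_J$ be the sum of the blocks whose $\rho$-shifted highest weights have entries in $\{1,\dots,m+n\}$. Our tableaux label one of these blocks. By \cite{BLW} and parabolic-singular duality \cite{Ba}, it is the Koszul dual of $\cB_J$. Writing $Q_J(\nu)$ for its indecomposable projective modules, we thus have
$$\Ext^\bullet_{\cB_J}(L(\nu'),L(\nu))\cong\Hom(Q_J(\nu'),Q_J(\nu)),$$
compatibly with composition.

Let $\FF_a$, for $1\le a<m+n$, be the translation functor on $\cP_J$ which changes an entry $a$ into $a+1$. Let $\II:\cP_{[\alpha,\beta]}\to\cP_{[\alpha,\beta+N]}$ take the outer product with the simple module given by $N$ neutral columns, and then apply parabolic induction. This functor is exact. Neutral columns have the smallest possible entries, so $\II Q_{[\alpha,\beta]}(\nu)=Q_{[\alpha,\beta+N]}(\nu)$, and likewise in the other blocks. The natural module of the first Levi factor is a submodule of the natural module over the parabolic subalgebra. So the tensor identity gives monomorphisms
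\begin{equation}\label{IF}
\II\,\FF_aM\hookrightarrow\FF_a\II M .
\end{equation}

{\em An embedding.} Fix $J=[\alpha,\beta]$ such that $f$ is non-zero in $\cB_J$, and put $J'=[\alpha,\beta+tN]$. Then $f$ is also non-zero in $\cB_{J'}$. Let $Q\in\cP_J$ be the simple projective module with columns $\{1,\dots,k_j\}$. Every projective module in $\cP_J$ embeds in a sum of modules $\FF_{a_l}\cdots\FF_{a_1}Q$, see \cite{Ir} and \cite[\S2]{BLW}. For $Q_J(\lambda)$, each word $a_l\cdots a_1$ contains the letter $n$ exactly $t$ times, as one sees by counting entries larger than $n$. Write the corresponding functor as $\FF^{(t)}\cdots\FF^{(1)}\FF^{(0)}$, where $\FF_n$ occurs once in each factor other than $\FF^{(0)}$. By \eqref{IF}, $Q_{J'}(\lambda)=\II^tQ_J(\lambda)$ embeds in a sum of projective modules
$$X=\FF^{(t)}\,\II\,\FF^{(t-1)}\,\II\cdots\FF^{(1)}\,\II\,\FF^{(0)}Q .$$
Hence there are a summand $Q_{J'}(\mu)$ of such an $X$ and a class $g\in\Ext^e_{\cB_{J'}}(L(\lambda),L(\mu))$ with $g\circ f\neq0$. We lift $g$ to $\cB$ by Lemma~\ref{parity}(ii). All weights $\nu\preceq\lambda$ of $\cB_{J'}$ lie in the fixed finite category $\cB_J$. So \eqref{dev} for $\cB_{J'}$ and \eqref{lev} bound $|e-\lev\mu|$ independently of $N$.

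{\em The position of $\mu$.} We use graded Grothendieck groups, see \cite[\S5]{BLW}. The operator $\FF_a$ sends a standard basis element to the sum of those obtained by changing $a$ into $a+1$ in one column. The coefficient is $q^{x-y}$, where $x$ counts the columns further right which contain $a$ but not $a+1$, and $y$ counts those which contain $a+1$ but not $a$. The canonical basis, given by the indecomposable projectives, has non-negative coefficients in the standard basis. It is preserved by $\II$, and $\FF_a$ acts on it with non-negative coefficients invariant under $q\mapsto q^{-1}$. Consequently, since $Q_{J'}(\mu)$ is a summand of $X$, the standard basis element of $\mu$ occurs in $[X]$ with some power $q^k$, $k\le0$.

Consider a sequence of choices of columns producing this term. At each stage, the number of non-neutral columns is bounded independently of $N$. So every $\FF_a$ with $a\neq n$ contributes a bounded amount to $k$. If the $r$-th $\FF_n$ acts in column $j_r\le\beta+rN$, it contributes $\beta+rN-j_r$ up to a bounded amount. Therefore all $|j_r-rN|$ are bounded. Only $\FF_n$ changes the number of entries larger than $n$ in a column, so $c(\mu)=(j_1,\dots,j_t)$ for large $N$.
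\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Proposition~\ref{separate}, for every non-zero $f\in\Ext^i(L',L)$ there are classes $g$ of arbitrarily large degree with $g\circ f\ne0$. This passes to outer tensor products with at least one atypical factor, so it holds in all atypical blocks.

Take an exact sequence $0\to K\to X\to L'\to0$ with $X$ Gorenstein projective and $\pd K<\infty$. In the long exact sequence of \cite{AM}, \cite[\S3.4]{Co}, the image of $\GE^i(L',L)\to\Ext^i(L',L)$ is the image of the connecting map from $\Ext^{i-1}(K,L)$. It is annihilated by all $g$ of degree larger than $\pd K$, so it is zero. As $\GE^1(L',L)\to\Ext^1(L',L)$ is injective, the theorem follows.\qed

\subsection{Faithfulness}
We call a morphism $f$ in $\cD^b(\cB)$ {\bf negligible} if $\IC_y*f=0$ for all $y$ with $\ba(y)\ge h$. Negligible morphisms form an ideal. By \eqref{afun}, it is stable under all functors $\IC_w*-$.

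\begin{lemma}\label{generic}
Fix a simple $L'\in\cB$ and $A\in\mathbb Z$. There is an $N$ with the following property. Assume that the entries of $c(\lambda)$ are more than $N$ apart and more than $N$ below all entries of the core. If $k\le A-\lev\lambda$, then $\Ext^k(L',L(\lambda))$ contains no non-zero negligible class.
\end{lemma}

\begin{proof}
Put $c=c(\lambda)$. By Lemma~\ref{conv}(iii) and adjunction, a non-zero negligible class gives one in $\Hom^k(\IC_{w^{-1}}*L',L(\lambda_c))$. Only finitely many shifted simple modules occur in the objects $\IC_{w^{-1}}*L'$. So we may assume $\lambda=\lambda_c$. We replace $L'$ and $L=L(\lambda)$ by their even shifts, and can then assume that $k$ is even.

By \ref{blocks} and \ref{hecke}, there is a $y$ with $\ba(y)=h$ and $\IC_y*L_0(\lambda_c)\ne0$. Let $C$ be the cone of the unit $\eta:\IC_e\to\IC_{y^{-1}}*\IC_y$. A negligible $f:L'\to L[k]$ has zero composite with $\eta*L[k]$, by naturality. It therefore suffices to show that $\Hom^{k-1}(L',C*L)=0$. We apply \eqref{dev}, and consider $\mu$ and $i+j=k-1$ with
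$$\Hom^i(L',\nabla(\mu))\ne0\ne\Hom^j(\Delta(\mu),C*L).$$
Here $j$ is bounded below, independently of $\lambda$. By \eqref{lev} and duality, so is $i+\lev\mu$. For large $N$, the bound on $k$ thus forces $\lev\mu>\lev\lambda-N$.

Put $c'=c(\mu)$. Let $Z$ be the component of the $\fg_1$-cohomology complex of $L$ in the $\fg_0$-block of $\mu$. It is bounded and represents $\Hom(\Ind^+(-),L)$ on the derived category of that block. By rigidity of $\cH$,
$$\Hom^j(\Delta(\mu),C*L)=\Hom^j(\Delta_0(\mu),C*Z).$$
So $Z\neq0$, and $\Hom^\bullet(\Delta_0(\nu),Z)\ne0$ for some $\nu\in W\cdot\mu$. Each such $\nu$ satisfies $\nu\preceq\lambda$. It follows that $c_r-N<c'_r\le c_r$ for all $r$. In particular, $\lambda_{c'}$ and $\lambda_c$ have the same stabiliser.

Moreover, for each entry $a$ of a word of $\lambda$, the corresponding word of $\nu$ has equally many entries larger than $a$. In $\lambda$ these occupy the last positions, and $\nu\preceq\lambda$ forces the same in $\nu$. Thus $\nu=\lambda_{c'}$. Consequently, $Z$ is an even direct sum of shifts of the simple Verma module $L_0=L_0(\lambda_{c'})$.

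Since $\IC_y*L_0\ne0$, the unit $\eta*L_0$ is non-zero. Now $\bigoplus_\nu\Hom^\bullet(\Delta_0(\nu),L_0)$ is spanned by the identity of $L_0$. So $\eta*L_0$ is injective on all these groups. By Lemma~\ref{conv}(i), $C*Z$ is then $!$-even. Hence $i\equiv\varepsilon(\mu)\equiv j$, which contradicts $i+j=k-1$.
\end{proof}

\begin{prop}\label{faithful}
A negligible morphism between direct sums of shifted simple modules is zero.
\end{prop}

\begin{proof}
Let $f\in\Ext^i(L',L(\lambda))$ be non-zero and negligible. If $t=0$, this contradicts Lemma~\ref{generic} directly. Otherwise, Proposition~\ref{separate} gives non-zero negligible classes $g\circ f\in\Ext^{i+e}(L',L(\mu))$, for all large $N$.

Let $\sigma$ be minus the supertransposition, followed by conjugation with $w_0$. This automorphism preserves $\fb_{\oa}$ and exchanges $\fg_{\pm1}$. Twisting by it is an equivalence from $\cB$ to another integral block. It permutes the functors $\IC_y*-$ while preserving $\ba$, so it preserves negligible morphisms. The highest weights of $L(\mu)$ for $\fb_{\oa}\oplus\fg_{\pm1}$ differ by a sum of distinct odd roots. Up to errors bounded independently of $N$, the twist of $L(\mu)$ therefore has level $-\lev\mu$ and atypical entries $-tN,\dots,-N$. For large $N$, the twist of $g\circ f$ contradicts Lemma~\ref{generic}.
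\end{proof}

\section{G-dimensions of simple modules}\label{S5}

\subsection{A degree bound}
In this subsection we work in the graded principal block of $\fg_0$. It has simple modules $L_w=L_0(w\cdot0)$, projective functors $\theta_w$ and projective modules $P_w=\theta_wP_e$. The modules $L_w$ and $P_w$ are generated in degree $0$, and $\theta_{w^{-1}}$ is biadjoint to $\theta_w$.

The graded composition multiplicities of $\theta_zL_w$ are structure constants of the Kazhdan--Lusztig basis. This gives the following two facts, see \cite{Lu}.
\begin{enumerate}[(a)]
\item We have $\theta_zL_w=0$ if $\ba(z)>\ba(w)$. Every composition factor $L_u$ of $\theta_zL_w$ satisfies $\ba(u)\le\ba(w)$ and lies in a degree in $[-\ba(w),\ba(w)]$.
\item For every $w$, there is a $z$ with $\ba(z)=\ba(w)$ such that $\theta_zL_w$ is non-zero in degree $\ba(w)$.
\end{enumerate}
We need a third fact.
\begin{enumerate}[(c)]
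\item The socle of $\theta_xL_y$ lies in degrees at least $\ba(x)$.
\end{enumerate}
Indeed, by \cite[Theorem~16]{Ma2}, Koszul--Ringel duality maps $\theta_xL_y$ to $Y=\theta_{y^{-1}w_0}L_{w_0x^{-1}}$, and it maps simple modules to tilting modules. A simple submodule in degree $i$ thus gives $\Ext^i(T,Y)\ne0$ for a tilting module $T$. By \eqref{tilt}, $i\ge\cd Y\ge\cd L_{w_0x^{-1}}=\ba(x)$.

\begin{lemma}\label{quot}
Let $M$ be a graded quotient of $P_x$ with simple socle $L_y$, lying in degree $j$. Assume that all composition factors $L_u$ of $M/\soc M$ satisfy $\ba(u)<\ba(y)$. Then $j\le\ba(y)-\ba(x)$.
\end{lemma}

\begin{proof}
Put $a=\ba(y)$. Let $M'$ be the image of the map $P_e\to\theta_{x^{-1}}M$ adjoint to $P_x\to M$. Choose a simple submodule $L_w\subset M'$, in degree $i$ say. The adjoint map $\theta_xL_w\to M$ is non-zero, so $\ba(w)\ge a$ by (a). Again by (a), it follows that $L_w\subset\theta_{x^{-1}}\soc M$ and $\ba(w)=a$. Now (c) gives $i\ge j+\ba(x)$.

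Take $z$ as in (b), so that $\theta_zM'$ is non-zero in degree $i+a$. By (a), we have
$$\theta_zM'\subset\theta_z\theta_{x^{-1}}M=\theta_z\theta_{x^{-1}}\soc M.$$
The right-hand side is a direct sum of modules, each concentrated in an interval of degrees of length $2a$. But $\theta_zM'$ is a quotient of $P_z$, so it is generated in degree $0$. Hence $i+a\le2a$, and $j\le a-\ba(x)$.
\end{proof}

\begin{cor}\label{degree}
Let $L,L'\in\cB$ be simple and $0\ne f\in\Hom^i(\IC_x*L',L)$. Then there are $y\in W$ and $j\le\ba(y)-\ba(x)$ such that $\ba(y)\ge h$ and $\Hom^{i+j}(\IC_y*L',L)\ne0$.
\end{cor}

\begin{proof}
We may assume $\ba(x)<h$. By Lemma~\ref{conv}(ii) and Proposition~\ref{faithful}, $\IC_z*f\ne0$ for some $z$ with $\ba(z)\ge h$. By adjunction, $f$ has non-zero composite with the map induced by the counit $\IC_{z^{-1}}*\IC_z*\IC_x\to\IC_x$. By \eqref{afun}, there is therefore a $\varphi\in\Hom^j_{\cH}(\IC_y,\IC_x)$ with $\ba(y)\ge h$ and $f\circ(\varphi*L')\ne0$. Choose $y$ and $\varphi$ with $j$ minimal. Then $\varphi$ is not a sum of composites $\varphi'\circ\psi$ in which $\psi$ has positive degree and $\varphi'$ starts at some $\IC_{y'}$ with $\ba(y')\ge h$.

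Modulo the equivariant parameters on one side, $\bigoplus_{w,w'}\Hom^\bullet_{\cH}(\IC_w,\IC_{w'})$ is the extension algebra of the simple modules in the principal block. By Koszul self-duality \cite{So,BGS}, this is the endomorphism algebra of $\bigoplus_wP_w$. Here $\IC_w$ corresponds to $P_w$, up to a relabelling which preserves $\ba$.

Let $R\subset P_x$ be the trace of all $P_{y'}$ with $\ba(y')\ge h$. By the first paragraph, $\varphi$ gives a copy of $L_y$ in degree $j$ in the top of $R$. So $P_x$ has a quotient as in Lemma~\ref{quot}, and $j\le\ba(y)-\ba(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Put $r=\Gd L$. By \eqref{Gd} and Lemma~\ref{conv}(iv), the lowest cohomology of $\SSS L$ lies in degree $-r$.

Let $F$ be minimal, with $\Ext^i(F,L)\neq0$. By Proposition~\ref{grade} and Lemma~\ref{conv}(iv), $\SSS F$ is concentrated in degree $-2h$. Since $\Hom^i(\SSS F,\SSS L)\ne0$, we get $-r\le i-2h$. Thus $r+\depth L\ge2h$.

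For the converse, let $L'$ be a simple submodule of $H^{-r}(\SSS L)$. Then
$$0\ne\Hom^{-r}(L',\SSS L)=\Hom^{-r}(J_!*J_!*L',L).$$
The $D$-module $J_!$ has a finite filtration by objects $\IC_w$. By \eqref{afun}, $J_!*J_!$ is then an iterated extension of objects $\IC_x[-k]$ with $k\le\ba(x)$. For one of them, $\Hom^{k-r}(\IC_x*L',L)\ne0$. Corollary~\ref{degree} gives
$$\Hom^{l}(\IC_y*L',L)\neq0\qquad\text{for some }y,l\text{ with }\ba(y)\ge h\text{ and }l\le\ba(y)-r.$$
By Lemma~\ref{conv}(ii), we have $\ba(y)=h$, and $\IC_y*L'$ is a sum of objects $F[i]$ with $F$ minimal and $|i|\le h$. Hence $\depth L\le l+h\le2h-r$.\qed

\subsection{Explicit values}
Up to a change of variable, the polynomials
$$p_{\mu,\lambda}(q)=\sum_i\dim\Ext^i(\Delta(\mu),L(\lambda))\,q^i$$
are Brundan's Kazhdan--Lusztig polynomials, see \cite{CLW,BLW}. We write $\operatorname{ord}$ for the order of vanishing at $q=0$, with $\operatorname{ord}0=\infty$.

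\begin{cor}\label{explicit}
For every $L(\lambda)$ in an integral block $\cB$, we have
$$\Gd L(\lambda)=\pd_{\cO^{\oa}}\Res L(\lambda)=d_{\cB}-\min_{\kappa,\mu}\,\operatorname{ord}(p_{\mu,\kappa}\,p_{\mu,\lambda}),$$
where $L(\kappa)$ runs over the minimal simple modules in $\cB$. If $\cB$ contains a non-zero finite dimensional module, then
$$\Gd L(\lambda)=2\ell(w_0)-\min\{\ell(w)+\operatorname{ord}p_{w\cdot\kappa,\lambda}\mid w\in W,\ \kappa\text{ dominant regular}\}.$$
\end{cor}

\begin{proof}
The first formula combines Theorem~\ref{B} with the equality in \eqref{dev}. In the second case, the minimal modules are the finite dimensional ones. For such a module $F$, all $H^q(\fg_1,F)$ are finite dimensional. By the Hochschild--Serre spectral sequence and Kostant's theorem, $\Ext^i(\Delta(\mu),F)\ne0$ thus implies $\mu=w\cdot\kappa$, with $\kappa$ dominant regular and $i\ge\ell(w)$. The value $i=\ell(w)$ is attained for $F=L(\kappa)$.
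\end{proof}

\begin{rem}
Theorem~\ref{B} does not extend to arbitrary modules. The projective-injective module in the principal block of $\mathfrak{sl}(2)$ has infinite depth.

Nor does it extend to all classical Lie superalgebras. Take $\fg=\mathfrak{sl}(2)\ltimes V$, with $V=\mathbb C^2$ odd and abelian, and let $V$ act trivially on $L=L_0(-1)$. Then $L$ is linked, through $L_0(-2)$, to a one-dimensional module. So the minimal modules $F$ in its block are finite dimensional. As $\Res L$ is an injective Verma module, $\Ext^i(F,L)$ is a subquotient of $\Hom_{\mathfrak{sl}(2)}(S^iV\otimes F,L)=0$. Hence $\depth L=\infty$. We do not know whether the theorem holds for $\mathfrak{osp}(m|2n)$.
\end{rem}

\end{document}
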